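\documentclass{article}
\usepackage[totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Filling homotopies without shellings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Dehn surface fills a closed 3-manifold $M$ when it decomposes $M$ into cells. Vigara proved that any two nulhomotopic filling Dehn spheres of $M$ are connected, through filling spheres, by saddle moves and two kinds of finger moves. We give a short proof that uses no triangulations, shellings or pipings. An arbitrary regular homotopy is repaired three times: first the complementary regions are made handlebodies, then the faces are made disks, and finally the regions are made balls. The argument applies to regularly homotopic filling immersions of any closed surface, and so it also proves a conjecture of Vigara. (Math. Subject Classification: 57K30, 57R42)
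\end{abstract}

\section{Introduction.}

We work in the smooth category. The letter $M$ stands for a closed connected 3-manifold, and $S$ for a nonempty closed surface, possibly disconnected. Neither is assumed to be orientable.

The image $\Sigma=f(S)$ of a transverse immersion $f:S\to M$ is a \textit{Dehn surface}. Its singularities are curves of double points and isolated triple points. Following Montesinos \cite{Mo}, we call $f$ a \textit{filling immersion} when the triple points, the singularity set and $\Sigma$ are the 0-, 1- and 2-skeleta of a cell decomposition of $M$. Every closed 3-manifold is filled by a nulhomotopic sphere \cite{Mo,V1}.

Vigara \cite{V1} proposed three moves for comparing such spheres: the \textit{saddle move} and the \textit{finger moves 1 and 2}, which we recall in section \ref{S:moves}. Two filling immersions are \textit{filling homotopic} if they are joined by a finite sequence of filling immersions in which consecutive terms differ by one of these moves or by an ambient isotopy of $S$ or of $M$.

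\begin{theorem}[Vigara]\label{T:main}
Any two nulhomotopic filling immersions $S^2\to M$ are filling homotopic.
\end{theorem}

This is Theorem 2 of \cite{V1}. Its proof is outlined in \cite{V1,V2} and given in full in \cite{V3,VL}. That proof inflates a fine triangulation of $M$ into a collection of spheres, pipes these to the given sphere, and uses shellings to push disks through the resulting cells. Amendola \cite{Am} derived a local calculus from Theorem \ref{T:main}. Adiprasito and Liu \cite{AL} proved, also with shellings, a related theorem for cubical Pachner moves. Those moves change the surface, and the relation they generate is cobordism.

We obtain Theorem \ref{T:main} from the following statement, which is Conjecture 10 of \cite{V1}. We know of no earlier proof of it.

\begin{theorem}\label{T:general}
Regularly homotopic filling immersions $S\to M$ are filling homotopic.
\end{theorem}

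The starting point is that, of all the elementary steps of a regular homotopy, only the birth or death of an isolated double circle can destroy the property that the regions of $M-\Sigma$ are handlebodies. Such a birth drills a tunnel in a region. The Reidemeister--Singer theorem, which concerns precisely the drilling of tunnels, allows us to eliminate these steps. It then remains to cut the faces into disks and the handlebodies into balls, and one outermost-arc argument does both.

Like \cite{V1}, we quote the theorems of Hass--Hughes and Homma--Nagase on regular homotopies. The only other substantial result quoted is Cerf's theorem on handle decompositions. No lemma of \cite{V1} is assumed, but two ideas are borrowed from it. Lemma \ref{L:haken} is stated there without proof, and the construction in Lemma \ref{L:cut} is adapted from the inflation of polygons in \cite[\S 6.2]{V1} (compare the walls of \cite{Am}). The plan of connecting two objects inside a larger class and then repairing the intermediate ones is familiar from the theory of special spines \cite{Ma}.

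Section \ref{S:prelim} collects classical facts on disks and tunnels. Section \ref{S:moves} describes the moves and the scheme of a repair. The two Key Lemmas are proved in sections \ref{S:tunnels} and \ref{S:cutting}, and the theorems in section \ref{S:proof}.

\section{Preliminaries.}\label{S:prelim}

Two transverse immersions are \textit{isotopic} if a path of transverse immersions joins them. By stability, this means that they differ by ambient isotopies of $S$ and $M$.

Let $f$ be a transverse immersion with image $\Sigma$. Its \textit{edges} are the components of the set of double points, triple points being excluded. Cutting $S$ open along the preimage of the singularity set gives a compact surface $X_2(f)$, whose components are the \textit{faces}. Cutting $M$ open along $\Sigma$ gives a compact 3-manifold $X_3(f)$, whose components are the \textit{regions}. Each $X_d(f)$ has a natural locally injective map $p$ to $M$. The immersion is filling exactly when its edges are intervals, its faces are disks and its regions are balls.

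\subsection{Systems of disks.}

Let $X$ be a compact manifold of dimension $d=2$ or $3$. A \textit{system} in $X$ is a finite family of disjoint properly embedded $(d-1)$-disks. It is \textit{complete} if it cuts $X$ into $d$-balls. A surface without closed components has a complete system. A \textit{handlebody} is a connected 3-manifold, orientable or not, that has one. The boundary of a handlebody is connected, and gluing handlebodies along boundary disks gives handlebodies. A complete system remains complete if we
\begin{itemize}
\item[(A)] add a disk disjoint from it (a disk cuts a ball into two balls), or
\item[(B)] delete a disk $w$ such that one of the balls has exactly one copy of $w$ in its boundary (this glues two different balls along a disk).
\end{itemize}
The next Lemma is the classical surgery argument.

\begin{lemma}\label{L:surgery}
Let $W$ be a complete system and $V$ a system transverse to it. By adding and deleting one disk at a time, we can turn $W$ into a complete system containing $V$. All the intermediate systems are complete, lie in a prescribed neighbourhood of $V\cup W$, and are nonempty if $W$ is.
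\end{lemma}

\begin{proof}
Suppose that $V$ meets $W$. If $d=3$, let $\delta\subset V$ be the disk bounded by an innermost circle of $V\cap W$ or, if there are no circles, a disk cut off by an outermost arc. If $d=2$, let $\delta$ be a segment of $V$ running from an endpoint to the first point of $W$. Then $\delta$ lies in one of the balls $P$ into which $W$ cuts $X$, and it meets a copy $w^+\subset\partial P$ of a disk $w\in W$.

The frontier in $P$ of a thin neighbourhood of $w^+\cup\delta$ consists of two disks, or of a disk and a sphere. Add the disk or disks to $W$, by (A). The ball that now contains $w^+$ has no other copy of $w$ in its boundary, so we may delete $w$, by (B). The new system meets $V$ in fewer components. Repeat until it misses $V$, and then add $V$.
\end{proof}

In particular, \textit{cutting a handlebody along a system gives handlebodies}.

\subsection{Tunnel systems.}

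Let $R$ be a compact connected 3-manifold with nonempty boundary. A \textit{tunnel system} of $R$ is a finite family of disjoint properly embedded arcs whose exterior is a handlebody.

\begin{theorem}[Reidemeister--Singer]\label{T:RS}
Tunnel systems of $R$ exist, and any two are connected through tunnel systems by the following operations:
\begin{itemize}
\item[(a)] isotoping some of the arcs in the exterior of the others;
\item[(b)] adding or deleting an arc that is boundary-parallel in the exterior of the others.
\end{itemize}
\end{theorem}

This is usually stated for Heegaard splittings of orientable manifolds, so we recall how the form above follows from Cerf's theorem \cite{Ce}, \cite[Theorem 4.2.12]{GS} (see also \cite{La}). That theorem says that any two handle decompositions of a compact manifold, built on the same part of its boundary and ordered by index, are related by isotopies, handle slides, and births and deaths of cancelling pairs.

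\medskip
\begin{proof}
Take a handle decomposition of $R$ built on a collar of $\partial R$. The 0- and 1-handles define a connected graph, in which the whole collar counts as one vertex. Choose a maximal tree $F$. The collar, the 0-handles and the 1-handles of $F$ form a new collar. The cores of the other 1-handles, prolonged through it, are a tunnel system, since their exterior is the union of the 2- and 3-handles. Every tunnel system arises in this way.

Up to (a), the system does not depend on $F$. Indeed, it suffices to exchange one edge $e$ of $F$ for another edge $e'$. The collar, the 0-handles and the 1-handles of $F\cup e'$ form a collar with a single 1-handle, in which the cocores of $e$ and $e'$ are parallel. So both trees give the same arc for this handle, and the other arcs differ by an isotopy in its exterior.

The birth of a 0--1 pair changes nothing if the new edge is put in $F$. A slide over a 1-handle of $F$ is an isotopy of the system. To slide over any other 1-handle, divide it in two by a new 0-handle and slide over each half in turn, choosing $F$ to contain that half. The birth of a 1--2 pair is (b). The remaining operations do not affect the 0- and 1-handles.
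\end{proof}

\section{Filling homotopy.}\label{S:moves}

All the moves can be drawn in a plane. Let $D$ be a round disk, and let $\Gamma\subset D$ be empty, a diameter, or two perpendicular diameters. A \textit{window} is a ball $B=D\times[-1,1]$ in $M$ in which $\Sigma$ consists of the vertical sheets $\Gamma\times[-1,1]$ and the graphs of two functions $u_0,u_1:D\to(-1,1)$. Put $Z=\{u_0=u_1\}$. Transversality means that $Z$ is a regular level of $u_1-u_0$, is transverse to $\Gamma$, and misses the crossing of $\Gamma$.

Changing $u_0$ and $u_1$ away from $\partial D$ changes $f$ by a regular homotopy. Up to isotopy, the result depends only on the isotopy class of $Z$ in $(D,\Gamma)$ relative to $\partial D$. This is because two pairs of functions with the same $Z$ can be joined by linear interpolation without losing transversality.

\begin{definition}
In a \emph{finger move $+i$}, for $i=0,1,2$, the set $\Gamma$ consists of $i$ diameters, and $Z$ changes from the empty set to a circle concentric with $D$. Its inverse is the finger move $-i$. In a \emph{saddle move}, $\Gamma$ is empty and $Z$ consists of two arcs, which are reconnected by surgery along a band between them. The saddle move and the finger moves $\pm1$, $\pm2$ are called \emph{admissible}.
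\end{definition}

These are the moves of \cite{V1}. A finger move $+0$ pushes a sheet along an arc in a region until it pierces another sheet. A finger move $+1$ does the same along an arc in a face, and creates two triple points. A finger move $+2$ pushes a sheet along an edge through a triple point, and creates four.

We quote two results. The formulas in the second are written as in \cite{No}.

\begin{theorem}[{\cite[Theorem 1.1]{HH}}]\label{T:HH}
Homotopic immersions $S^2\to M$ are regularly homotopic.
\end{theorem}

\begin{theorem}[\cite{HN}; see also \cite{HH,Ro}]\label{T:HN}
Regularly homotopic transverse immersions are related by isotopies and finitely many local passages, in either direction, between $t<0$ and $t>0$ in the following models. In each model the sheets are $z=0$ together with:
\[
\begin{array}{ll}
\mathrm{(E)}\ \ z=x^2+y^2-t; & \mathrm{(T)}\ \ z=y+x^2-t \text{ and } y=0;\\[2pt]
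\mathrm{(H)}\ \ z=x^2-y^2-t; \qquad & \mathrm{(Q)}\ \ z=x+y-t,\ x=0 \text{ and } y=0.
\end{array}
\]
\end{theorem}

\begin{lemma}\label{L:haken}
Regularly homotopic transverse immersions are related by isotopies, admissible moves and finger moves $\pm0$.
\end{lemma}

\begin{proof}
The four models are windows. (E) is a finger move 0 and (H) is a saddle move.

In (T), the arc $Z$ is pushed across $\Gamma$, forming a bigon. To achieve this, create a small circle centred on $\Gamma$ by a finger move $+1$, and join it to $Z$ by a saddle move.

In (Q), the arc $Z$ first crosses the two negative half-axes and afterwards the two positive ones. Create a small circle around the origin by a finger move $+2$, and join it to $Z$ by a saddle move in the negative quadrant. The new arc forms a bigon with each negative half-axis. Remove these by two inverse moves (T).
\end{proof}

\begin{lemma}\label{L:window}
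Let $f$ and $g$ differ by an admissible move in a window $B$, and let $d=2$ or $3$. Then $p^{-1}(\partial B)$ is a nonempty system $\beta_d$, both in $X_d(f)$ and in $X_d(g)$. It cuts each of them into a union of balls, lying in $B$, and an outer part $Y_d$ common to both.
\end{lemma}

\begin{proof}
The boundaries of the two graphs either cross each other (saddle move) or are both crossed by the boundary of each vertical sheet (finger moves 1 and 2). So $\Sigma\cap\partial B$ is a connected 4-valent graph with vertices. Its edges are arcs and it cuts $\partial B$ into disks.

Before and after the move, all components of $D-\Gamma$ and of $D-(\Gamma\cup Z)$ are disks. The pieces of the two graphs project homeomorphically onto such disks, and the pieces of regions in $B$ fibre over them with intervals as fibres. Finally, the other sheets cut each vertical rectangle into disks.
\end{proof}

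We now interpolate between arbitrary and filling immersions $S\to M$:
\begin{itemize}
\item[] $\C_0$: the transverse immersions that are not embeddings;
\item[] $\C_1$: those in $\C_0$ whose regions are handlebodies;
\item[] $\C_2$: those in $\C_1$ that have a triple point and whose faces are disks;
\item[] $\C_3$: those in $\C_2$ whose regions are balls.
\end{itemize}
Write $f\sim_k g$ if $f$ and $g$ are joined by a finite sequence in $\C_k$ whose steps are isotopies or admissible moves. For $k=0$ only, finger moves $\pm0$ are also allowed.

\begin{lemma}\label{L:classes}
\begin{enumerate}
\item Admissible moves preserve $\C_1$.
\item If $f\in\C_1$, then every face has nonempty boundary.
\item $\C_3$ is the class of filling immersions, so $\sim_3$ is filling homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{L:surgery} and \ref{L:window}, the regions of $f$ are handlebodies if and only if the components of $Y_3$ are. The same holds for $g$, and both have double points on $\partial B$.

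(2) Each region has connected boundary and $M$ is connected, so $\Sigma$ is connected. A closed face would be all of $\Sigma$, and $f$ would be an embedding.

(3) Filling immersions clearly lie in $\C_3$. Conversely, suppose that some $f\in\C_3$ has an edge that is a circle. The adjacent faces are disks, so they have no boundary elsewhere. Their union is then a connected component of $\Sigma$ without triple points. This is impossible, as $\Sigma$ is connected.
\end{proof}

We shall show, for $k=1,2,3$, that
\begin{equation}\label{E:step}
f,g\in\C_k\ \text{ and }\ f\sim_{k-1}g\quad\Longrightarrow\quad f\sim_k g.
\end{equation}
To each $f\in\C_{k-1}$ we shall assign a nonempty set of \textit{repairs} in $\C_k$, in a way compatible with isotopies, so that:
\begin{itemize}
\item[(R1)] any two repairs of $f$ are $\sim_k$-equivalent;
\item[(R2)] if $f\in\C_k$, then $f$ is $\sim_k$-equivalent to one of its repairs;
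\item[(R3)] if $f,g\in\C_{k-1}$ differ by a move allowed in $\sim_{k-1}$, then some repair of $f$ is $\sim_k$-equivalent to some repair of $g$.
\end{itemize}
This gives (\ref{E:step}). By (R1) and (R3), the $\sim_k$-class of the repairs is constant along a sequence from $f$ to $g$. By (R2), this class contains $f$ and $g$.

\section{Drilling tunnels.}\label{S:tunnels}

In this section $f\approx g$ means that $f$ and $g$ are related by isotopies and admissible moves, with no condition on the intermediate immersions. By Lemma \ref{L:classes}(1), this relation agrees with $\sim_1$ on $\C_1$.

Let $\alpha$ be a family of disjoint properly embedded arcs in $X_3(f)$, whose ends are distinct nonsingular points of $\Sigma$. Let $f_\alpha$ be the result of a thin finger move $+0$ along each arc. Up to isotopy it does not matter from which end a finger is pushed, because both choices give the same $Z$ in a window around the arc. The same window shows that \textit{the regions of $f_\alpha$ are the exteriors of $\alpha$ in the regions of $f$, together with one new ball for each arc}. The identification is the identity away from the fingers.

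\begin{lemma}\label{L:fingers}
\begin{enumerate}
\item If $\alpha$ and $\alpha'$ are isotopic in $X_3(f)$, then $f_\alpha\approx f_{\alpha'}$.
\item If $f\in\C_1$ and $a$ is a boundary-parallel arc in a region, then $f_a\approx f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a generic isotopy the ends stay distinct in $M$, avoid the triple points, and cross edges one at a time. Between crossings $f_\alpha$ changes by an isotopy.

At a crossing, we may assume that the moving end carries the tip of its finger. Choose coordinates in which the two sheets are $x=0$ and $y=0$, the region is $x,y\ge0$, and the end passes from the first sheet to the second. Near its tip, let the finger be the (smoothed) boundary of the set of points within distance 1 of the ray that leaves a point $q$ in the direction $(1,1,0)$. For $q=(0,2,0)$ the finger pierces only the first sheet, and for $q=(2,0,0)$ only the second. Move $q$ in a straight line from $(0,2,0)$ to the origin, and then to $(2,0,0)$. Since the finger bounds a convex set, transversality fails only at $q=(0,1,0)$ and $q=(1,0,0)$. At these two moments the tip is tangent to one sheet at a point of the other, and we see a finger move $+1$ and a finger move $-1$.

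(2) The boundary of the region is connected, so all its boundary-parallel arcs are isotopic. It meets an edge, by Lemma \ref{L:classes}(2). By (1), we may therefore take $a$ to be a short arc between the two sheets through that edge. Take a window there in which $\Gamma$ is empty, $Z$ is a single arc and $a$ is vertical. Passing to $f_a$ adds a small circle to $Z$. A saddle move joins this circle to the arc, and gives back $Z$ up to isotopy.
\end{proof}

\begin{lemma}[Key Lemma 1]\label{K1}
Implication (\ref{E:step}) holds for $k=1$.
\end{lemma}

\begin{proof}
The repairs of $f\in\C_0$ are the immersions $f_\alpha$, where $\alpha$ consists of a tunnel system in each region. They exist and lie in $\C_1$. If $f\in\C_1$ we may take $\alpha$ empty, which gives (R2).

For (R1), apply Theorem \ref{T:RS} in one region at a time. In each operation let $\gamma$ be the family of all the arcs that stay fixed, and regard the remaining arcs as lying in $X_3(f_\gamma)$. Operation (a) is then Lemma \ref{L:fingers}(1) for $f_\gamma$. In operation (b) we have $f_\gamma\in\C_1$, and Lemma \ref{L:fingers}(2) applies.

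For (R3), suppose first that $g=f_a$ comes from a finger move $+0$. Choose tunnel systems $\alpha$ in the components of the exterior of $a$ in $X_3(f)$, and slide their ends off the tube around $a$. Then $f_{\alpha\cup a}=g_\alpha$ is a repair of both $f$ and $g$.

Suppose next that $f$ and $g$ differ by an admissible move in $B$. Choose tunnel systems $\alpha$ in the components of $Y_3$, with their ends off the disks $\beta_3$. By Lemma \ref{L:window}, the exterior of $\alpha$ in $X_3(f)$ or in $X_3(g)$ is made of handlebodies and balls glued along disks. So $f_\alpha$ and $g_\alpha$ are repairs, and they differ by the same move in $B$.
\end{proof}

\section{Cutting faces and regions.}\label{S:cutting}

We treat $k=2$ and $k=3$ together. Fix $d\in\{2,3\}$ and $f\in\C_{d-1}$. Systems in $X_d(f)$ are taken in general position. Thus they avoid the triple points and, when $d=3$, the boundary of each disk crosses the edges transversely, at its \textit{corners}. A subset of $X_d(f)$ is \textit{clean} if $p$ is injective on it. Since $p$ is locally injective, a compact clean set has a clean neighbourhood.

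\subsection{Cutting along a disk.}

\begin{lemma}\label{L:cut}
Let $w$ be a clean properly embedded $(d-1)$-disk in $X_d(f)$, with at least one corner if $d=3$. There is a sequence of admissible moves, in a regular neighbourhood of $p(w)$, whose effect on $X_d(f)$ is to cut it along $w$ and to add some balls. It creates triple points. If $f\in\C_k$, with $k\geq d-1$, then every stage lies in $\C_k$.
\end{lemma}

\begin{proof}
Let $d=2$, so that $w$ is an arc in a face. Make a finger move $+1$ along $w$. In its window we see that the face is cut along $w$, and that there appear two triple points, five disk faces and two ball regions (the halves of a lens). The other faces and regions keep their topological type. All the assertions follow.

Let $d=3$. Near a corner, isotope $w$ so that its boundary crosses the edge three times instead of once. Then $w$ is a polygon with $n\ge3$ corners. A finger move $+1$ along a side of $w$ pushes the sheets of the two neighbouring sides through each other. It trims $w$ to a polygon with $n-1$ corners, one of which lies on the new double circle. After $n-2$ such moves $w$ is a bigon. Exactly one of its corners, say $e$, lies on the circle created by the last move.

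A neighbourhood of this bigon is a window in which $Z$ consists of two arcs. Make the saddle move there. It cuts the region along the bigon, and it cuts faces along the two sides of the bigon. It also makes three gluings. The regions diagonally opposite to the bigon at its two corners are joined along a disk. In each of the two sheets, the faces lying beyond the two corners are joined along an arc.

The region and the two faces beyond $e$ are a half-lens and two disks created by the last finger move, and they do not reach the other corner. So each gluing attaches a separate ball along a single disk or arc, and does not change the topological type. Hence the regions have only been cut along $w$, apart from new balls, and the faces are still disks.
\end{proof}

Let $W$ be a nonempty clean complete system in $X_d(f)$. Apply Lemma \ref{L:cut} to its disks in disjoint neighbourhoods, skipping those without corners if $d=3$. Call the result $f_W$. These immersions are the \textit{repairs} of $f$. The neighbourhoods can be shrunk by an isotopy preserving $\Sigma$, so we may always take them as thin as we wish.

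We have $f_W\in\C_d$. This is immediate from Lemma \ref{L:cut}, once we check that for $d=3$ the disks with corners already form a complete system. Since $f\in\C_2$, the boundary of a disk without corners bounds a disk in $\partial X_3(f)$ lying over a face. Such disks can therefore be deleted by (B), innermost first.

If further disks are added to $W$ and the system stays clean, they are also disks in $X_d(f_W)$. Applying Lemma \ref{L:cut} to $f_W\in\C_d$ shows that cutting along them does not change the $\sim_d$-class. In particular, let $W'$ be a parallel copy of $W$, so close that $W\cup W'$ is clean. Then $f_W\sim_d f_{W\cup W'}\sim_d f_{W'}$, whatever choices are made in Lemma \ref{L:cut}. So the $\sim_d$-class of $f_W$ depends only on $W$. Denoting it by $[W]$, we have
\begin{equation}\label{E:add}
[W]=[W'']\quad\text{for nonempty clean complete systems } W\subset W''.
\end{equation}

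\subsection{Cleaning.}

Let $K$ be a complete system, or the union of two complete systems, in general position. If $d=2$, then $K$ is clean. If $d=3$, it fails to be clean only at finitely many \textit{clashes}. These are points inside a face where the boundaries of disks on opposite sides of the face cross.

\begin{lemma}\label{L:clean}
The clashes can be removed by an isotopy of $f$, during which the disks are trimmed and the systems stay complete. If one of the systems is nonempty and clean, it stays so and its class does not change.
\end{lemma}

\begin{proof}
In the face containing a clash, draw a generic embedded arc $c$ that starts on an edge, at a point outside $p(K)$, passes through the clash and stops just beyond it. A second sheet crosses the face at the starting point. Push this sheet along $c$ as a thin finger. The finger reaches no other edge, so this is an isotopy of $f$.

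The finger bites small half-disks out of the disks of $K$, on both sides of the face, and it swallows the clash. The new disks are subsets of the old ones, so no clash is created. The complementary balls only acquire shallow grooves or a thin protrusion, so the systems stay complete. Repeat for each clash.

Let $V$ be one of the systems, and suppose that it is nonempty and clean. As the finger advances, the pair $(f,V)$ changes by an isotopy, except at the instants when the tip touches $\partial V$. Fix beforehand a parallel copy $V'$ with $V\cup V'$ clean, and let the finger bite it too. The tip touches $\partial V$ and $\partial V'$ at different instants, and at all other times $[V]=[V']$ by (\ref{E:add}). So at every instant at least one of the two classes is locally constant, and hence both are constant.
\end{proof}

\subsection{Comparing the repairs.}

\begin{lemma}[Key Lemma 2]\label{K2}
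Implication (\ref{E:step}) holds for $k=2$ and $k=3$.
\end{lemma}

\begin{proof}
Put $d=k$. A nonempty complete system in $X_d(f)$ exists, by Lemma \ref{L:classes}(2) if $d=2$, and because the regions are handlebodies if $d=3$. By Lemma \ref{L:clean} we may take it clean, after carrying it back by the isotopy. So repairs exist. Property (R2) follows from Lemma \ref{L:cut}.

For (R1), let $V$ and $W$ be nonempty clean complete systems. By general position and Lemma \ref{L:clean}, we may assume that they are transverse and that $V\cup W$ is clean. Apply Lemma \ref{L:surgery} inside a clean neighbourhood of $V\cup W$. All the systems that occur are nonempty, clean and complete, and the last one contains $V$. By (\ref{E:add}), $[W]=[V]$.

For (R3), let $f,g\in\C_{d-1}$ differ by an admissible move in $B$. The outer part $Y_d$ has a complete system, because it is obtained from $X_d(f)$ by cutting along $\beta_d$ and discarding some components. Isotope this system off the copies of $\beta_d$ in $\partial Y_d$, and add to it a copy of $\beta_d$ pushed slightly out of $B$. We get a nonempty system $W$ disjoint from $B$. By Lemma \ref{L:window}, it is complete both for $f$ and for $g$.

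Every component of $Y_2$ has part of an edge in its boundary. So, if $d=3$, the arcs $c$ of Lemma \ref{L:clean} can be drawn outside $B$. We may thus assume that $W$ is clean, after changing $f$ and $g$ by one isotopy supported outside $B$. Now $f_W$ and $g_W$ lie in $\C_d$, and they differ by the given move in $B$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:general}.}\label{S:proof}

Let $f,g:S\to M$ be regularly homotopic filling immersions. Lemma \ref{L:haken} joins them by isotopies, admissible moves and finger moves $\pm0$.

An embedding $h$ can occur in this sequence only after a finger move $-0$ and before a finger move $+0$. Up to isotopy, that part of the sequence is $h_a,\,h,\,h_b$, for two arcs $a$ and $b$ which are disjoint by general position. Replace it by $h_a,\,h_{a\cup b},\,h_b$. The sequence now lies in $\C_0$, so $f\sim_0 g$.

Since $f$ and $g$ lie in $\C_3\subset\C_2\subset\C_1$, Key Lemma 1 gives $f\sim_1 g$. Key Lemma 2 then gives $f\sim_2 g$ and, applied again, $f\sim_3 g$. By Lemma \ref{L:classes}(3), $f$ and $g$ are filling homotopic. This proves Theorem \ref{T:general}.

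Two nulhomotopic immersions $S^2\to M$ are homotopic, because $M$ is connected. By Theorem \ref{T:HH} they are regularly homotopic, and Theorem \ref{T:main} follows.\ \rule{0.5em}{0.5em}

\section{Miscellany.}

Each move is a regular homotopy, so the converse of Theorem \ref{T:general} also holds. For spheres, nulhomotopy served only to place the two immersions in one homotopy class. We therefore have:

\begin{corollary}
Two filling immersions $S^2\to M$ are filling homotopic if and only if they are homotopic.
\end{corollary}

The calculus of Johansson diagrams in \cite{V1} and the local calculus of \cite{Am} are deduced from Theorem \ref{T:main}, and so they can be based on the proof given here.

\end{document}
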